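\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\ff{{\bf F}}
\def\co{\colon\thinspace}
\def\calc{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Slicing Bing Doubles and Rational Concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Cha and Kim, a knot with a slice iterated Bing double is algebraically slice. We prove that a reversible knot is slice in a rational homology ball if and only if any one of its iterated Bing doubles is. The same holds for knots of finite concordance order, and both results are valid smoothly and topologically. For an arbitrary knot $K$, we prove that if one iterated Bing double of $K$ is rationally slice, then so is every null-homologous infection of a slice link by $K$. As an application, there are topologically slice knots of order two with no smoothly slice iterated Bing double.
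\end{abstract}

\maketitle

\section{Introduction}

Replacing a knot $K\subset S^3$ by two clasped loops that run along it produces the Bing double $B(K)$~\cite{bing}. Doubling every component $n$ times produces the link $B_n(K)$. If $K$ is slice, then so is each $B_n(K)$. The converse is a well-known open problem, motivated in part by four-dimensional surgery~\cite{fq}.

Progress on the converse has come one obstruction at a time. Suppose that some $B_n(K)$ is slice. Harvey~\cite{harvey} and Teichner showed that the signature function of $K$ has integral zero, Cha~\cite{cha} treated the signature function itself, and Cochran, Harvey and Leidy~\cite{chl} treated certain higher-order signatures. Building on~\cite{clr, cim}, Cha and Kim~\cite{ck} showed that $K$ is algebraically slice and, in the smooth category, that $\tau(K)=\delta(K)=0$. Livingston and Van Cott~\cite{lv} turned the signature and $\tau$ obstructions into genus bounds. Covering link arguments also give slice disks, in rational homology balls, for the sums $K\# K^r$~\cite{clr, vc} and $2K\#2K^r$~\cite{ck}, where $K^r$ is the reverse of $K$. They do not give a disk for $K$.

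Here we construct a disk for $K$ itself. Throughout, $R$ is a subring of $\qq$ in which all but finitely many primes are units; the main examples are $\qq$ and $\zz_{(p)}$. A link is {\it $R$--slice} if its components bound disjoint disks in a compact oriented 4--manifold that has boundary $S^3$ and the $R$--homology of a ball. When $R=\qq$ we say {\it rationally slice}. Unless a category is specified, every statement holds both smoothly and in the topological locally flat category.

\begin{theorem}\label{main}
Let $K$ be a knot that is reversible or has finite order in the concordance group, and let $n\ge1$. Then $B_n(K)$ is rationally slice if and only if $K$ is rationally slice.

More generally, suppose that $m(K\#-K^r)$ is $R$--slice for some $m\ge 1$ such that $2m$ is a unit in $R$. Then $B_n(K)$ is $R$--slice if and only if $K$ is $R$--slice.
\end{theorem}

The proof rests on a result that holds for every knot: among null-homologous satellites, Bing doubles are the hardest to slice. Given a link $L$ and an oriented unlink $\eta$ disjoint from it, let $L(\eta,K)$ be the link obtained by infecting $L$ with $K$ along each component of $\eta$.

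\begin{theorem}\label{universal}
For any knot $K$, the following are equivalent.
\begin{enumerate}
\item $B_n(K)$ is $R$--slice for some $n\ge1$.
\item $B_n(K)$ is $R$--slice for all $n\ge1$.
\item $L(\eta,K)$ is $R$--slice whenever $L$ is $R$--slice and the classes of the components of $\eta$ sum to zero in $H_1(S^3-L)$.
\end{enumerate}
\end{theorem}

In particular, these conditions force the cable $K_{q,1}$ to be $R$--concordant to the connected sum $qK$. Relations between $K$ and its cables were used in~\cite{ck, clr} at the level of Seifert matrices. The point of Theorem~\ref{universal} is that such relations hold between the knots themselves.

\vskip.1in
\noindent{\bf Note on coefficients\ } A slice link is $R$--slice for every $R$. Thus, if $K$ is reversible and $B_n(K)$ is slice, then $K$ is slice in a rational homology ball whose reduced homology has order prime to any prescribed odd number. Our constructions pass through finite covers, which can introduce torsion, and we do not settle the problem for disks in $B^4$. The rational problem is left open for irreversible knots of infinite order; see Section~\ref{conclusion}.
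\vskip.1in

The same methods give new smooth obstructions, with no symmetry hypothesis. Let $\Sigma_d(K)$ be the $d$--fold cyclic branched cover of $K$.

\begin{theorem}\label{floer}
Suppose that $B_n(K)$ is smoothly slice for some $n\ge1$.
\begin{enumerate}
\item $V_0(K)=V_0(-K)=0$. Hence $CFK^\infty(K)$ is filtered homotopy equivalent to the direct sum of the complex of the unknot and an acyclic complex.
\item The correction terms of $\Sigma_2(K)$ vanish on some metabolizer of its linking form.
\end{enumerate}
\end{theorem}

Hedden, Kim and Livingston~\cite{hkl} constructed infinitely many topologically slice knots of smooth concordance order two. They proved that these knots are not smoothly slice by showing that conclusion (2) fails. No topological obstruction applies to such knots, and neither does any additive invariant with values in a torsion-free group. Theorem~\ref{floer} gives the following.

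\begin{corollary}
There are infinitely many knots $K$ of smooth concordance order two such that, for every $n\ge1$, the link $B_n(K)$ is topologically slice but not smoothly slice.
\end{corollary}

\section{Fillable surfaces}\label{surfaces}

Let $E_K$ be the exterior of $K$, with meridian $\mu_K$ and longitude $\lambda_K$, and let $M_L$ be zero surgery on a link $L$. Suppose that $\eta$ is an oriented framed link in an oriented 3--manifold $Y$. The {\it infection} $Y(\eta,K)$ is formed by replacing a tubular neighborhood of each component of $\eta$ by a copy of $E_K$, with $\mu_K$ glued to the framing curve and $\lambda_K$ to the meridian. Reversing a component of $\eta$ amounts to using $K^r$ there in place of $K$. For a zero-framed unlink $\eta\subset S^3-L$, the infection of $S^3$ is again $S^3$, the image of $L$ is $L(\eta,K)$, and $M_{L(\eta,K)}=M_L(\eta,K)$.

Call a compact connected oriented 4--manifold $W$ an {\it $R$--handlebody on} a collection of curves if those curves form a basis of $H_1(W,R)$ and $H_i(W,R)=0$ for $i\ge2$. Attaching 2--handles along some of the curves gives an $R$--handlebody on the others. The next fact is standard.

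\begin{lemma}\label{criterion}
A link $L$ is $R$--slice if and only if $M_L$ bounds an $R$--handlebody on the meridians of $L$.
\end{lemma}

\begin{proof}
Given slice disks, take their exterior. (In the topological category, normal bundles exist by~\cite[Section 9.3]{fq}.) The disks induce the zero framings since the ambient manifold is a rational homology ball, and the homology of the exterior is found by excision. Conversely, attach zero-framed 2--handles along the meridians. The result is an $R$--homology ball with boundary $S^3$, in which the cocores are slice disks for $L$.
\end{proof}

Now fix $K$ and $R$. All surfaces will be compact, connected and oriented, with nonempty boundary. For such a surface $S$, let $M_S(K)$ be the infection of $\partial(S\times D^2)$ along $\partial S\times 0$, with the product framing. Thus
$$M_S(K)=(S\times S^1)\cup E_K\cup\cdots\cup E_K,$$
where each circle of $\partial S$ is the meridian of one copy of $E_K$, and the $S^1$ factor is the longitude of every copy. We identify $S$ with $S\times 1\subset S\times S^1$.

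\begin{definition}
A surface $S$ is {\it fillable} if $M_S(K)$ bounds a compact oriented 4--manifold $W_S$ with $H_*(W_S,S,R)=0$.
\end{definition}

Let $T$ be the once-punctured torus, with dual curves $\alpha$ and $\beta$. Recall that after zero surgery on two of the Borromean rings, the exterior of the third is $T\times S^1$. The third ring has longitude $\partial T$ and meridian $S^1$, and the meridians of the first two are isotopic to $\alpha$ and $\beta$. Since $B(K)$ is the infection of the first two rings along the third, $M_{B(K)}=M_T(K)$. (Orientation conventions do not matter here, since each factor of $T\times S^1$ admits a reflection.) By Lemma~\ref{criterion},
\begin{equation}\label{torus}
B(K)\text{ is $R$--slice if and only if $T$ is fillable.}
\end{equation}

We will simplify surfaces with two moves. All curves in $S\times S^1$ are given the surface framing.

\begin{lemma}\label{moves}
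Suppose that $S\times S^1$ is a submanifold of a closed 3--manifold.
\begin{enumerate}
\item Let $c$ be a component of $\partial S$ such that $c\times S^1$ bounds a component $E$ of the closed complement. Surgery on $c$ replaces $E$ by $D^2\times S^1$, capping off $c$, and adds as a connected summand the Dehn filling of $E$ along $c$. If $E$ is the exterior of a knot in $S^3$ with meridian $c$, this summand is $S^3$.
\item Let $T\subset S$. Surgery on $\alpha\times\{1\}$ and $\beta\times\{-1\}$ replaces $T\times S^1$ by $D^2\times S^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Surgery on a curve lying in a two-sided surface, with the surface framing, can be performed by cutting along the surface, attaching a 3--dimensional 2--handle to each side along the curve, and regluing. For (1), apply this to the torus $c\times S^1$, which induces the same framing on $c$ as $S$ does. The torus becomes the sphere of the connected sum. For (2), apply it to $T\times\{\pm1\}$. Each half of $T\times S^1$ becomes $T\times I$ with 2--handles attached along $\alpha$ on one side and $\beta$ on the other, and this is $D^2\times I$.
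\end{proof}

A filling of $S$ can be substituted for $S\times D^2$ in any 4--manifold. The operation resembles the knot surgery of Fintushel and Stern~\cite{fs}.

\begin{lemma}\label{insert}
Let $S$ be fillable. Let $X$ be a compact oriented 4--manifold containing $S\times D^2$, compatibly oriented and meeting $\partial X$ in $\partial S\times D^2$. Let $X'$ be the result of replacing $S\times D^2$ by $W_S$. Then $\partial X'=(\partial X)(\partial S,K)$. If $A\subset X$ is disjoint from $S\times D^2$ and $H_*(X,A,R)=0$, then $H_*(X',A,R)=0$.
\end{lemma}

\begin{proof}
The description of the boundary is immediate. Let $X_0$ be the closure of $X-S\times D^2$, and use coefficients in $R$. By the Mayer-Vietoris sequence, $H_*(X,A)=0$ exactly when
$$H_*(S\times S^1)\to H_*(X_0,A)\oplus H_*(S)$$
is an isomorphism, where the second coordinate is induced by projection. The criterion for $X'$ is the same, except that the second coordinate is the map $H_*(S\times S^1)\to H_*(W_S)\cong H_*(S)$. This map is the identity on $H_*(S)$. It kills the class of $S^1$, which bounds in $E_K$, and it vanishes in degree two because $H_2(S)=0$. So it too is induced by projection.
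\end{proof}

\section{Two covering theorems}\label{covers}

We need cyclic covers that preserve homology equivalences over $R$. The next lemma is a variant of the Milnor sequence argument of Casson and Gordon~\cite{cg}. It applies to compact topological manifolds, since they have finite homotopy type.

\begin{lemma}\label{coverlemma}
Let $(W,A)$ be a finite CW pair with $H_*(W,A,R)=0$.
\begin{enumerate}
\item Let $\phi\in H^1(A,\zz)$. For every sufficiently large prime $d$, the $d$--fold cyclic cover $\widetilde A$ determined by $\phi$ extends to a cyclic cover $\widetilde W$ with $H_*(\widetilde W,\widetilde A,R)=0$.
\item If $R=\zz_{(p)}$, then $H_*(\widetilde W,\widetilde A,R)=0$ for every cyclic cover whose degree is a power of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some nonzero multiple $N\phi$ extends to a class $\psi\in H^1(W,\zz)$. If $d$ does not divide $N$, the $d$--fold cover determined by $\psi$ restricts to $\widetilde A$. Let $k$ be $\qq$, or $\ff_p$ for one of the finitely many primes $p$ that are not units in $R$. It suffices to prove that $H_*(\widetilde W,\widetilde A,k)=0$ for each such $k$.

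The relative homology of the infinite cyclic cover determined by $\psi$ is a finitely generated $k[t,t^{-1}]$--module. By the Milnor exact sequence, $t-1$ acts on it bijectively. It is therefore annihilated by a polynomial $\Delta$ with $\Delta(1)\ne0$. For a large prime $d$, no root of $\Delta$ has multiplicative order $d$, so $t^d-1$ is coprime to $\Delta$ and also acts bijectively. The Milnor sequence for $\widetilde W$ gives the result.

(2) The group ring of a cyclic $p$--group over $\ff_p$ has a finite filtration with quotients the trivial module $\ff_p$. Apply the associated long exact sequences.
\end{proof}

In each application $A\subset\partial W$ and $H_1(A)\to H_1(\partial W)$ is onto, so $\phi$ also determines the cover of $\partial W$.

The first covering theorem undoes one Bing doubling. For $R=\zz_{(p)}$ it belongs to the covering link calculus of~\cite{ck, clr, vc}; compare Covering Theorem B of~\cite{lv}. We give a proof that works for every $R$.

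\begin{theorem}[First Covering Theorem]\label{first}
Let $L^+$ be obtained from a link $L=L_0\cup L'$ by Bing doubling the component $L_0$. If $L^+$ and $L_0$ are $R$--slice, then $L$ is $R$--slice.
\end{theorem}

\begin{proof}
Let $E$ be the result of zero surgery on $L'$ in the exterior of $L_0$, and let $m_i$ be the meridians of $L'$. Then $M_{L^+}=(T\times S^1)\cup E$ bounds an $R$--handlebody $W$ on $\alpha$, $\beta$ and the $m_i$. Apply Lemma~\ref{coverlemma}(1), with $A$ a wedge of these curves and $\phi$ equal to $1$ on $\alpha$ and $0$ on the others. The cover of $T$ is a torus $T_d$ with $d$ boundary circles $c_1,\ldots,c_d$. Since $\phi$ vanishes on $H_1(E)$,
$$\partial\widetilde W=(T_d\times S^1)\cup E^1\cup\cdots\cup E^d,$$
where each $E^j$ is a copy of $E$. Let $m_i^j\subset E^j$ be the lifts of $m_i$, and let $\alpha',\beta'$ be dual curves on $T_d$. Then $\widetilde W$ is an $R$--handlebody on $\alpha'$, $\beta'$, the circles $c_j$ with $j\ne2$, and all the $m_i^j$.

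Attach zero-framed 2--handles along the $m_i^j$ with $j\ge2$. This cancels the surgery on $L'$ in those $E^j$, and turns each into the exterior of $L_0$. Next attach 2--handles along $c_3,\ldots,c_d$, $\alpha'$ and $\beta'$. By Lemma~\ref{moves}, $T_d$ becomes an annulus, with $E^1$ at one end and the exterior of $L_0$ at the other. The boundary is now the infection of $M_L$ by $L_0$ along a reversed meridian of $L_0$. This is zero surgery on $L\#L_0^r$, where the sum is taken on the component $L_0$. The 4--manifold is an $R$--handlebody on $c_1$ and the $m_i^1$, which are the meridians. Hence $L\#L_0^r$ is $R$--slice.

Finally, $L$ is concordant to the sum of $L\#L_0^r$ and the $R$--slice knot $-L_0^r$.
\end{proof}

For the second theorem we keep the covering surface itself, rather than passing to a sublink.

\begin{theorem}[Second Covering Theorem]\label{second}
If $B_n(K)$ is $R$--slice for some $n\ge1$, then every surface is fillable.
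\end{theorem}

\begin{proof}
The link $B_n(K)$ is obtained from $B(K)$ by repeatedly doubling a single unknotted component. By Theorem~\ref{first}, $B(K)$ is $R$--slice, and by (\ref{torus}), $T$ is fillable.

Apply Lemma~\ref{coverlemma}(1) to $(W_T,T)$ and a surjection $H_1(T)\to\zz$. The meridian of $K$ bounds in $T$, so $E_K$ lifts to $d$ copies of itself and the cover has boundary $M_{T_d}(K)$. Thus $T_d$ is fillable for all large primes $d$.

Let $P_k$ be the planar surface with $k\ge1$ boundary circles, and choose $d\ge k$. The filling of $T_d$ is an $R$--handlebody on $\alpha',\beta',c_2,\ldots,c_d$. Attach 2--handles along $\alpha',\beta',c_{k+1},\ldots,c_d$. By Lemma~\ref{moves}, the result has boundary $M_{P_k}(K)$. It is an $R$--handlebody on $c_2,\ldots,c_k$, which form a basis of $H_1(P_k)$. So $P_k$ is fillable.

Finally, suppose that $S$ is fillable and has at least two boundary circles. Glue $W_S$ to $-W_T$ by the identity map of one copy of $E_K$. The boundary of the union is $M_{S'}(K)$, where $S'=S\cup-T$ is glued along one circle $c$. The inclusions of $S$, $T$ and $c$ in $W_S$, $W_T$ and $E_K$ are $R$--homology equivalences. By the Mayer-Vietoris sequence, $S'$ is fillable. Every surface arises from some $P_k$ by repeating this step.
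\end{proof}

\section{Concordances}\label{concordances}

\begin{proof}[\bf Proof of Theorem~\ref{universal}]
The link $B_n(K)$ is an infection of the unlink along a null-homologous unknot, so (3) implies (2). Clearly (2) implies (1).

Assume (1), and let $L$ and $\eta$ be as in (3). A connected Seifert surface for $\eta$ meets each component of $L$ algebraically zero times. Tubing along $L$ gives a Seifert surface $S\subset S^3-L$. As $\eta$ is an unlink, $S$ induces the zero framing on each of its components.

By Lemma~\ref{criterion}, $M_L$ bounds an $R$--handlebody $X$ on the meridians. Push the interior of $S$ into a collar of $\partial X$. This gives an embedding $S\times D^2\subset X$ that restricts to the zero framing of $\eta$. By Theorem~\ref{second}, $S$ is fillable. Apply Lemma~\ref{insert}, with $A\subset\partial X$ a wedge of meridians missing $\eta$. The resulting manifold has boundary $M_{L(\eta,K)}$ and is an $R$--handlebody on the meridians. Hence $L(\eta,K)$ is $R$--slice.
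\end{proof}

To return from a cable to its companion, we use a result of Cochran, Franklin, Hedden and Horn~\cite{cfhh}. We include its short proof.

\begin{lemma}\label{cable}
If $q$ is a unit in $R$ and $K_{q,1}$ is $R$--slice, then $K$ is $R$--slice.
\end{lemma}

\begin{proof}
We have $K_{q,1}=U(\eta,K)$, where $U$ is an unknot and $\text{lk}(U,\eta)=q$. View $\eta$ in $M_U=\partial(S^1\times B^3)$. Form $C$ from $M_K\times[0,1]$ and $S^1\times B^3$ by identifying the surgery solid torus in $M_K\times1$ with a neighborhood of $\eta$, so that $\mu_K$ goes to the framing curve. Then $C$ is a cobordism from $M_K$ to $M_{K_{q,1}}$. By excision,
$$H_*(C,M_K,R)\cong H_*(S^1\times B^3,\eta,R)=0,$$
and by duality $H_*(C,M_{K_{q,1}},R)=0$ as well.

Glue to $C$ an $R$--handlebody on the meridian of $K_{q,1}$. The union has boundary $M_K$ and is still an $R$--handlebody on that curve. Since $\mu_K$ is homologous to $q$ times that curve, it is also an $R$--handlebody on $\mu_K$. Now apply Lemma~\ref{criterion}.
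\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
The first statement is a case of the second, with $R=\qq$. Take $m=1$ if $K$ is reversible, and take $m$ to be the order of $K$ if that order is finite.

If $K$ is $R$--slice, then $B_n(K)$ bounds disjoint disks in a tubular neighborhood of a slice disk for $K$.

Conversely, suppose that $B_n(K)$ is $R$--slice. For $q\ge1$, let $L$ be the $(q,1)$ torus knot in a standard solid torus; it is unknotted. Let $\eta$ consist of a meridian of the solid torus, which links $L$ exactly $q$ times, and $q$ small negatively oriented meridians of $L$. Then $\eta$ is an unlink whose total homology class is zero, and
$$L(\eta,K)=K_{q,1}\,\#\,qK^r.$$
By Theorem~\ref{universal}, this knot is $R$--slice. Let $\calc_R$ be the quotient of the concordance group by the subgroup of $R$--slice knots. Taking first $q=1$ and then any $q$, we find that in $\calc_R$,
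\begin{equation}\label{relations}
K^r=-K\qquad\text{and}\qquad K_{q,1}=qK.
\end{equation}
Therefore
$$K_{2m,1}=2mK=m(K-K^r)=0.$$
Since $2m$ is a unit in $R$, Lemma~\ref{cable} shows that $K$ is $R$--slice.
\end{proof}

The theorem extends at once to links.

\begin{corollary}
Let $L$ be a link each of whose components is a reversible knot, and let $L^*$ be obtained from $L$ by any sequence of Bing doublings of components. If $2$ is a unit in $R$, then $L^*$ is $R$--slice if and only if $L$ is.
\end{corollary}

\begin{proof}
New components are unknotted, so it is enough to treat a single doubling, of a component $L_0$. If $L$ is $R$--slice then so is $L^*$, as above. If $L^*$ is $R$--slice, then so is its sublink $B(L_0)$. By Theorem~\ref{main}, $L_0$ is $R$--slice, and by Theorem~\ref{first}, so is $L$.
\end{proof}

\section{Branched covers and correction terms}\label{correction}

So far the knot exteriors have lifted homeomorphically to our covers. We now allow them to unwrap.

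\begin{lemma}\label{branched}
Let $S$ be fillable, and let $\widetilde W\to W_S$ be a finite connected abelian cover with $H_*(\widetilde W,\widetilde S,R)=0$. Suppose that the boundary circles of $\widetilde S$ cover those of $S$ with degrees $d_1,\ldots,d_k$. Then $\Sigma_{d_1}(K)\#\cdots\#\Sigma_{d_k}(K)$ bounds an $R$--homology ball $V$. Moreover, the kernel of $\bigoplus_j H_1(\Sigma_{d_j}(K))\to H_1(V)$ is invariant under the deck group.
\end{lemma}

\begin{proof}
The $S^1$ factor is null-homologous. Hence $\partial\widetilde W$ is the union of $\widetilde S\times S^1$ and manifolds $\widetilde E_j$, where $\widetilde E_j$ is the $d_j$--fold cyclic cover of $E_K$. The Dehn filling of $\widetilde E_j$ along the corresponding circle $c_j\subset\partial\widetilde S$ is $\Sigma_{d_j}(K)$. Use the moves of Lemma~\ref{moves} to reduce $\widetilde S$ to a disk. The 2--handles are attached along a basis of $H_1(\widetilde S)$, so the result is an $R$--homology ball $V$ with the stated boundary.

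With integer coefficients, $H_1(V)=H_1(\widetilde W,\widetilde S)$ and $H_1(\Sigma_{d_j}(K))=H_1(\widetilde E_j,c_j)$. The map in question is induced by the inclusions $(\widetilde E_j,c_j)\subset(\widetilde W,\widetilde S)$, and so it is equivariant.
\end{proof}

A first consequence holds in both categories.

\begin{theorem}
If $B_n(K)$ is slice and $d$ is a power of an odd prime $p$, then $\Sigma_d(K)$ bounds a $\zz_{(p)}$--homology ball.
\end{theorem}

\begin{proof}
Take $R=\zz_{(p)}$. The annulus and the pair of pants are fillable. Map their boundary circles to $\zz/d\zz$ by $(1,-1)$ and $(1,1,-2)$. These maps extend over the fillings, and every circle maps to a generator. By Lemmas~\ref{coverlemma}(2) and~\ref{branched}, the sums of two and of three copies of $\Sigma_d(K)$ are both trivial in the $\zz_{(p)}$--homology cobordism group. So is their difference.
\end{proof}

For the rest of this section we work smoothly. A {\it metabolizer} of a nonsingular linking form is a subgroup equal to its own orthogonal complement. On a $\zz_{(2)}$--homology sphere $Y$, we label Spin$^c$ structures by elements $x\in H_1(Y)$, with $0$ corresponding to the spin structure, and write $d(Y,x)$ for the correction term. We use the following facts.

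\begin{itemize}
\item Correction terms are additive under connected sum, change sign with the orientation, and vanish for Spin$^c$ structures that extend over a rational homology ball~\cite{os}. In particular, if $Y$ bounds a $\zz_{(2)}$--homology ball $V$, then $d(Y,x)=0$ for all $x$ in the metabolizer $\ker(H_1(Y)\to H_1(V))$.
\item For every $k\ge1$, $d(S^3_{1/k}(K))=-2V_0(K)$~\cite{nw}.
\item If $V_0(K)=V_0(-K)=0$, then $CFK^\infty(K)$ splits as in Theorem~\ref{floer}(1)~\cite{hom}.
\end{itemize}

\begin{proof}[\bf Proof of Theorem~\ref{floer}]
Take $R=\zz_{(2)}$. By Theorem~\ref{second}, every surface is fillable.

(1) Let $\eta\subset S^3$ be an unlink of $k+1$ components with framings $-k,1,\ldots,1$. It bounds a connected surface $S\subset B^4$. The framings sum to zero, so they extend to a framing of $S$. Infection along an $f$--framed unknot produces $S^3_{-1/f}(K)$. Lemma~\ref{insert}, with $A$ a point, shows that
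$$S^3_{1/k}(K)\ \#\ k\,S^3_{-1}(K)$$
bounds a rational homology ball. Thus $V_0(K)=kV_0(-K)$ for every $k\ge1$, and both numbers vanish.

(2) Let $H=H_1(\Sigma_2(K))$ and $f(x)=d(\Sigma_2(K),x)$. The linking form on $H$ has a metabolizer, because $K$ is algebraically slice~\cite{ck}. Lemmas~\ref{coverlemma}(2) and~\ref{branched}, applied to the double cover of the annulus, show that $2f(0)=0$. So it suffices to find a metabolizer on which $f$ is constant.

Let $P$ be the pair of pants. Define $\phi\in H^1(P,\zz)$ and $\epsilon\in H^1(P,\zz/2\zz)$ by giving them the values $(0,1,-1)$ and $(1,0,1)$ on the three boundary circles. Choose a prime $\ell\ge5$ to which Lemma~\ref{coverlemma}(1) applies for $(W_P,P)$ and $\phi$. We also require, for each prime $q$ dividing $|H|$, that $\ell$ exceed both $q$ and the multiplicative orders of the nonzero roots of the Alexander polynomial $\Delta_K$ in $\overline{\ff}_q$.

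The class $\epsilon$ extends over $W_P$. Together, $\epsilon$ and $\phi$ define a cover of $W_P$ with deck group $\zz/2\zz\times\zz/\ell\zz$. It is a double cover of the $\ell$--fold cover, so by the two parts of Lemma~\ref{coverlemma} it satisfies the hypothesis of Lemma~\ref{branched}. Hence
$$Y=\ell\,\Sigma_2(K)\ \#\ 2\,\Sigma_\ell(K)\ \#\ \Sigma_{2\ell}(K)$$
bounds a $\zz_{(2)}$--homology ball. The resulting metabolizer $M\subset H_1(Y)$ is invariant under a generator $\theta$ of $\zz/\ell\zz$.

Let $G\subset H_1(Y)$ be the sum of the $q$--primary parts for the primes $q$ dividing $|H|$. Write $G=H^\ell\oplus H'$, where $H'$ comes from the last three summands of $Y$. On $H^\ell$, $\theta$ acts by a cyclic shift.

We claim that $\theta$ is the identity on $H'$. On each of the three summands it acts as a power of $t^2$, where $t$ is the standard deck transformation, and the homology is annihilated by $\Delta_K(t)$ and by $t^{2\ell}-1$. Since $|H|$ is odd, $t^{2\ell}-1$ is separable over $\ff_q$. By the choice of $\ell$, its greatest common divisor with $\Delta_K$ divides $t^2-1$. Thus $\theta$ is the identity on $H'/qH'$. An automorphism of a finite abelian $q$--group that has order prime to $q$ and is the identity modulo $q$ is the identity. This proves the claim.

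As $\ell$ is prime to $|G|$, the group $G$ is the orthogonal sum of the fixed subgroup of $\theta$ and
$$(\theta-1)G=H_0=\Big\{(x_1,\ldots,x_\ell)\in H^\ell\ \Big|\ \sum x_i=0\Big\}.$$
The invariant metabolizer $M\cap G$ splits accordingly. So $M_0=M\cap H_0$ is a shift-invariant metabolizer of $H_0$. For $x\in M_0$, additivity gives
$$0=d(Y,x)=\sum_i f(x_i)+2d(\Sigma_\ell(K),0)+d(\Sigma_{2\ell}(K),0).$$
Thus $\sum_i f(x_i)$ is constant on $M_0$. By Theorem~\ref{fourier} in the appendix, $f$ is constant on a metabolizer of $H$.
\end{proof}

\section{Conclusion}\label{conclusion}

Our results place strong restrictions on any counterexample to the rational form of the Bing doubling problem.

\begin{theorem}
The knots with a rationally slice iterated Bing double form a torsion-free subgroup of $\calc_\qq$. If $K$ lies in this subgroup, then $K^r=-K$, and $P(K)=P(U)+wK$ for every pattern $P$ of winding number $w\ge0$.
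\end{theorem}

\begin{proof}
This set of knots is closed under concordance and inverses, and it contains the rationally slice knots. It is closed under sums by Theorem~\ref{universal}, since $B(K\#K')$ is an infection of $B(K')$ by $K$ along a null-homologous unknot. It is torsion-free by Theorem~\ref{main}, and $K^r=-K$ by (\ref{relations}). Finally, $P(K)\#-P(U)\#wK^r$ is an infection of the slice knot $P(U)\#-P(U)$ of the kind allowed in Theorem~\ref{universal}.
\end{proof}

We do not know whether this subgroup is trivial. A positive answer to the following question would show that it is, and would remove the hypothesis on $K$ from the first statement of Theorem~\ref{main}.
\vskip.2in

\noindent{\bf Problem.} Suppose that $K_{q,1}\#qK^r$ is rationally slice for every $q\ge1$. Must $K$ be rationally slice?

\appendix
\section{Shift-invariant metabolizers}

Here we prove the algebraic result used for Theorem~\ref{floer}. Let $H$ be a finite abelian group with a nonsingular symmetric form $\langle\ ,\ \rangle$ taking values in $\qq/\zz$. Give $H^\ell$ the orthogonal sum form, and let $H_0\subset H^\ell$ consist of the sequences with sum zero.

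\begin{theorem}\label{fourier}
Suppose that $H$ has a metabolizer and that $\ell\ge5$ is a prime not dividing $|H|$. Let $f\co H\to\qq$ be a function. If $\sum_i f(x_i)$ is constant on a shift-invariant metabolizer $M_0$ of $H_0$, then $f$ is constant on some metabolizer of $H$.
\end{theorem}

\begin{proof}
Write $e(r)=\exp(2\pi\sqrt{-1}\,r)$, and expand $f(x)=\sum_{u\in H}c_u\,e(\langle u,x\rangle)$. For $u\in H$ and $i\in\zz/\ell\zz$, let $\chi_{u,i}$ be the character $x\mapsto e(\langle u,x_i\rangle)$ of $M_0$. Write $u\approx v$ if $\chi_{u,i}=\chi_{v,j}$ for some $i$ and $j$. Since $M_0$ is shift-invariant, this is an equivalence relation. Let $N\subset H$ be generated by the differences $u-v$ with $u\approx v$.

We first show that $f$ is constant on $N^\perp$. By hypothesis, $\sum_{u,i}c_u\chi_{u,i}$ is a multiple of the trivial character. Let $O$ be an equivalence class not containing $0$. The characters $\chi_{u,i}$ with $u\in O$ are nontrivial, and none of them equals a $\chi_{v,j}$ with $v\notin O$. By linear independence of characters their total coefficient is zero; that is, $\ell\sum_{u\in O}c_u=0$. For $x\in N^\perp$, the value $\langle u,x\rangle$ depends only on the class of $u$. Hence $f(x)=\sum_{u\approx0}c_u$, independently of $x$.

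Next we show that $N\subset N^\perp$. For $y\in H^\ell$, let $s(y)$ be the sum of its coordinates. The orthogonal projection $\pi\co H^\ell\to H_0$ subtracts $s(y)/\ell$ from each coordinate, so
\begin{equation}\label{projection}
\langle\pi y,\pi y'\rangle=\langle y,y'\rangle-\langle s(y)/\ell,s(y')\rangle.
\end{equation}
Suppose that $\chi_{u,i}=\chi_{v,j}$. Let $y\in H^\ell$ be $u$ in position $i$ minus $v$ in position $j$. Then $s(y)=u-v$, and $y$ is orthogonal to $M_0$, so $\pi y\in M_0$. Let $y'$ arise in the same way from a second pair $u'\approx v'$. Each of $y$ and $y'$ has at most two nonzero coordinates, and $\ell\ge5$, so after shifting $y'$ we may assume that their supports are disjoint. Then both $\langle y,y'\rangle$ and $\langle\pi y,\pi y'\rangle$ vanish. By (\ref{projection}), $\langle u-v,u'-v'\rangle=0$.

Now let $Q$ be any metabolizer of $H$, and put $Q'=(Q\cap N^\perp)+N$. Since $N\subset N^\perp$,
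$$(Q')^\perp=(Q+N)\cap N^\perp=Q'.$$
So $Q'$ is a metabolizer contained in $N^\perp$, and $f$ is constant on it.
\end{proof}

\end{document}
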